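\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eg}{\mathbf{eg}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\onto}{\twoheadrightarrow}

\title{A short proof of the characterization of map cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garijo, Goodall and Vena defined homomorphisms between graphs embedded on surfaces (maps), and characterized the connected maps that are cores by a condition on closed walks bounding discs. We give a short, self-contained proof of their theorem. In one direction, an orientation of the edges in a disc shows how to fold the disc onto its boundary. In the other, we find an order on multisets of face degrees under which a homomorphism to a proper submap would make a map smaller than itself. The same order shows that every bounded ascending chain of map cores is finite, which strengthens their result that the poset of map cores has no dense interval.
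\end{abstract}

\tableofcontents

\section{Introduction}

A graph is a core if it has no homomorphism to a proper subgraph. Cores represent the classes of homomorphically equivalent graphs, and so underlie the study of the homomorphism order~\cite{HN}. Garijo, Goodall and Vena~\cite{GGV} carried these notions over to maps, by allowing only those identifications of vertices and edges that preserve the surface. They proved that a connected map fails to be a core exactly when some disc, other than a face, contains a face at least as long as the boundary of the disc, all its other faces having even degree~\cite[Theorem~41]{GGV}.

The proof in~\cite{GGV}, which is the only one we know of, has two parts. The first folds a suitable disc onto its boundary. This is an induction with five cases~\cite[Lemma~39]{GGV}, which has to control the lengths of all the circuits nested between a face and the boundary. The second part starts from a retraction of a map onto its core. The existence of this retraction depends on a theory of restricting, reordering and composing gluings. The retraction is then localized to one face of the core, and a layered auxiliary graph records the history of the faces inside it.

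We replace both parts. For the first, we orient the edges of the disc so that its boundary is a directed cycle and every face but one has as many forward as backward edges. Two distinct vertices can then be folded together wherever a facial walk changes direction, and the orientation survives the fold, so no lengths need to be checked. For the second, we order the possible face degrees as
\[2\prec4\prec6\prec\cdots\prec1\prec3\prec5\prec\cdots.\]
In a map satisfying the condition of the theorem, each stage of a homomorphism to a submap can only replace a face by faces that are smaller in this order, and so the map can never be recovered. This argument needs no retraction, restriction or composition of homomorphisms. We use the definitions of~\cite{GGV}, in topological form, but none of its results.

Several of the ingredients have a history. Folding two consecutive edges of a face is the basic step in~\cite{GGV}, and earlier in the Folding Lemma of Klostermeyer and Zhang~\cite{KZ}. Retractions of planar graphs onto cycles, with no requirement that the embedding be respected, were studied by Quilliot~\cite{Q} and by Haney et al.~\cite{Haney}. Our orientations are flows in the dual map, found by the usual augmenting-path argument. Their use goes back to Tutte's duality between colourings and flows~\cite{T54}; see~\cite{DL,BDHL} for applications to extending precolourings. The behaviour of odd faces and of face degrees under homomorphisms is already used in~\cite[Theorem~45]{GGV} to exclude dense intervals, but there it is deduced with the help of the characterization. We express it by a single multiset order, in the sense of Dershowitz and Manna~\cite{DM}, and observe that it proves half of the characterization itself.

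Sections~\ref{sec:maps} and~\ref{sec:hom} recall the definitions, and Section~\ref{sec:discs} translates the circuits of~\cite{GGV} into discs. The two arguments above occupy Sections~\ref{sec:fold} and~\ref{sec:degrees}, and they are combined in Section~\ref{sec:char}. Section~\ref{sec:poset}, which is not needed for the characterization, deals with ascending chains of cores.

\section{Maps}\label{sec:maps}

Graphs are finite and may have loops and parallel edges, so a cycle may have length one or two. A connected \emph{map} is a connected graph embedded in a closed surface, orientable or not, in such a way that every face is an open disc. We use freely the standard equivalence of this description with those by ribbon graphs and by permutations~\cite{MT,Tutte}. Maps are connected until Section~\ref{sec:poset}. Two connected maps have the same \emph{signed genus} when their surfaces are homeomorphic.

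The vertices, open edges and faces of a map are its \emph{cells}. The \emph{degree} $\deg z$ of a face $z$ is the length of its facial walk, and $z$ is \emph{odd} or \emph{even} according to its degree. We write $\qq(M)$ for the number of odd faces of $M$.

A \emph{submap} $N$ of $M$ is a subgraph with the inherited ribbon structure. It is \emph{cellular} if its complement in the surface of $M$ consists of open discs, which are then the faces of $N$.

\begin{observation}\label{obs:cellular}
A connected submap $N$ of a connected map $M$ is cellular if and only if $N$ and $M$ have the same Euler characteristic.
\end{observation}

\begin{proof}
Removing a regular neighbourhood of $N$ from the surface of $M$ leaves connected surfaces $F_1,\dots,F_k$ with non-empty boundary. Let $b\ge k$ be their total number of boundary circles. Then $\chi(N)-\chi(M)=b-\sum_j\chi(F_j)$, and $\chi(F_j)\le1$ with equality only for a disc.
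\end{proof}

\section{Map homomorphisms}\label{sec:hom}

Homomorphisms are built from two operations~\cite[Definitions~8 and~16]{GGV}, which we call \emph{gluings}. Neither changes the surface.
\begin{itemize}
\item A \emph{vertex gluing} takes two corners of a face that lie at distinct vertices, joins them by an arc across the face, and contracts the arc. The face is replaced by two faces of positive degree, whose degrees add up to its own.
\item A \emph{duplicate edge gluing} takes two distinct edges bounding a face of degree two, and identifies them by collapsing that face. All other faces keep their degrees.
\end{itemize}

\begin{definition}[{\cite[Definitions~20, 22 and~25]{GGV}}]
Write $M\onto N$ if a sequence of gluings, possibly empty, turns $M$ into a map isomorphic to $N$. For maps $M$ and $M'$ of the same signed genus, there is a \emph{homomorphism} $M\to M'$ if $M\onto N$ for some submap $N$ of $M'$. The map $M$ is a \emph{core} if there is no proper submap $N$ of $M$ with $M\onto N$.
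\end{definition}

In~\cite{GGV} the vertex gluings are performed first. This makes no difference: postponing an edge gluing leaves an extra face of degree two, but changes neither the other faces nor which of their corners share a vertex.

\section{Cores}\label{sec:cores}

\subsection{Discs and prefacial cross-circuits}\label{sec:discs}

In this section we introduce the discs with which we shall work, and check that they correspond to the closed walks used in~\cite{GGV}.

A \emph{disc} of $M$ is an open subset $D$ of the surface that is homeomorphic to the plane, is a union of cells, and does not contain every edge. Deleting the vertices and edges in $D$ gives a cellular submap $M-D$, whose faces are $D$ and the faces of $M$ outside $D$. Thus the discs of $M$ are precisely the faces of its cellular submaps with at least one edge. A disc that contains no edge is a face of $M$.

The \emph{length} $\ell(D)\ge1$ is the degree of $D$ as a face of $M-D$. Cutting along its boundary walk turns $D$ into a polygon. This gives a connected plane map $M_D$ whose outer face is bounded by a cycle $C_D$ of length $\ell(D)$, and whose cells inside $C_D$ are the cells of $M$ in $D$. Counting sides of edges, we get
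\begin{equation}\label{eq:parity}
\ell(D)\equiv\sum_{\text{faces }z\subseteq D}\deg z\pmod 2 .
\end{equation}

In terms of the ribbon graph, Definitions~29--35 of~\cite{GGV} read as follows. A \emph{cross-circuit} $\lambda$ is a closed walk, of length $\ell(\lambda)\ge1$, that follows sides of edges, keeps to the same side when passing through a vertex, and uses no side twice. Draw it as a curve running through each edge band next to the side used, and along a chord of each vertex that it visits. Suppose that no two chords cross and that the curve separates the surface. Cut along the curve, splitting the edges and vertices that it meets, and cap each of the two pieces with a new face. Let $M_\lambda$ be the resulting map that carries the sides used by $\lambda$. Then $\lambda$ is \emph{prefacial} if $M_\lambda$ is plane and its new face is bounded by a cycle. The other faces of $M_\lambda$ are said to be \emph{contained} in $\lambda$.

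\begin{observation}\label{obs:dictionary}
The prefacial cross-circuits of $M$ are exactly the boundary walks of its discs. A disc and its boundary walk have the same length and contain the same faces.
\end{observation}

\begin{proof}
If $\lambda$ is the boundary walk of a disc $D$, each chord cuts off one corner of $M-D$. So the chords do not cross, and the piece cut off is $M_\lambda=M_D$. Conversely, let $\lambda$ be prefacial, and take the new face of $M_\lambda$ as the outer face. The split edges and vertices of $M_\lambda$ are those of its outer cycle. The cells inside this cycle are therefore whole cells of $M$, and they form a disc with boundary walk $\lambda$.
\end{proof}

\begin{definition}
A disc $D$ is \emph{reducible} if it is not a face, and it contains a face $z$ such that $\deg z\ge\ell(D)$ and all other faces in $D$ are even.
\end{definition}

\subsection{Directed discs and homomorphisms}\label{sec:fold}

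Let $D$ be a disc and orient the edges of $M_D$. The \emph{net length} $\nu(W)$ of a walk $W$ is its number of forward steps minus its number of backward steps. We traverse cycles anticlockwise, and we write $\nu(f)$ for the net length of the facial walk of an inner face $f$, traversed with $f$ on the left. The face $f$ is \emph{balanced} if $\nu(f)=0$, in which case it is even.

The orientation is \emph{centred} at an inner face $z$ if all other inner faces are balanced. Summing over the faces inside a cycle $Q$ then gives
\begin{equation}\label{eq:net}
\nu(Q)=\begin{cases}\nu(z)&\text{if $Q$ encloses $z$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{definition}
A disc $D$ is \emph{directed}, with \emph{centre} $z$, if $M_D$ has an orientation centred at $z$ in which $C_D$ is an anticlockwise directed cycle.
\end{definition}

We first show how to find directed discs, and then how to fold them.

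\begin{lemma}\label{lem:orient}
Let $z$ be a face in a disc $D$ whose other faces are all even. Then either $D$ is directed with centre $z$, or there is a directed disc $D'\subseteq D$ with centre $z$ and $\ell(D')\le\ell(D)-2$.
\end{lemma}

\begin{proof}
In the dual of $M_D$, only $z$ and the outer face can have odd degree. So the dual has an Euler trail that is closed or joins these two. Orienting each edge of $M_D$ so that the trail crosses it from left to right gives an orientation centred at $z$. Among all orientations centred at $z$, choose one that maximizes $\nu(z)$. Since all edges could be reversed, $\nu(z)\ge0$.

Let $S$ be the set of faces that can be reached from the outer face by crossing edges from left to right. If $z\in S$, reversing the edges crossed on a shortest route to $z$ would increase $\nu(z)$ by two and keep the other inner faces balanced. Hence $z\notin S$. The edges separating $S$ from the remaining faces thus form a non-empty set, and each has its face from $S$ on the right. Around any vertex they point alternately in and out, so they contain a directed cycle $Q$.

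By~\eqref{eq:net}, $Q$ encloses $z$, runs anticlockwise, and has length $\nu(z)=\nu(C_D)$. Its interior $D'$ is therefore a directed disc with centre $z$ and length $\nu(C_D)$. Finally, either $C_D$ is directed anticlockwise or $\nu(C_D)\le\ell(D)-2$.
\end{proof}

\begin{lemma}\label{lem:fold}
If $D$ is a directed disc of a map $M$, then $M\onto M-D$.
\end{lemma}

\begin{proof}
We use induction on the number of edges in $D$. If there are none, then $M-D=M$. Otherwise it is enough to find gluings that leave $M-D$ unchanged, keep $D$ directed, and reduce the number of edges in $D$.

Work in $M_D$, oriented as in the definition, with centre $z$. Any closed walk breaks up into cycles and edges traversed there and back, so by~\eqref{eq:net} its net length is a multiple of $\nu(z)=\ell(D)$.

The face to the right of an edge in $D$ takes a backward step along that edge. Its net length is non-negative, so it also takes a forward step. It therefore has a \emph{switch}: two consecutive steps, from $u$ to $v$ along $e$ and from $v$ to $w$ along $e'$, of which one is forward and the other backward. Inner faces traverse $C_D$ forwards, so at least one of $e,e'$ lies in $D$.

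\smallskip
\emph{Case 1: $u\ne w$.} If $u$ and $w$ were both on $C_D$, the switch followed by the directed path in $C_D$ from $w$ to $u$ would be a closed walk of net length strictly between $0$ and $\ell(D)$. So one of them lies in $D$, and they are distinct as vertices of $M$ too. Glue them at the corners before $e$ and after $e'$. The edges $e$ and $e'$ now bound a balanced face of degree two; glue them as well. Each gluing moves a cell of $D$ onto another cell, so $M-D$ is unchanged. The orientations of $e$ and $e'$ agree when they are identified, and what remains of the face has the same net length as before. So $D$ is still directed, and has one edge fewer.

\smallskip
\emph{Case 2: $e=e'$.} Then $v$ has degree one. As $M_D$ is connected and contains a cycle, the facial walk continues from $w=u$ along another edge, to a vertex $x\ne v$. Reversing $e$ does not affect the net length of any face, so we may assume that the steps from $v$ to $u$ and from $u$ to $x$ form a switch. Case~1 applies to this switch.

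\smallskip
\emph{Case 3: $u=w$ and $e\ne e'$.} If $v\ne u$, then $e$ and $e'$ form a cycle of net length zero, which by~\eqref{eq:net} does not enclose $z$; let $R$ be its interior. If $v=u$, then $e$ and $e'$ are loops, which by~\eqref{eq:net} both enclose $z$; let $R$ be the region between them. Either way, $R\subseteq D$ is a disc of length two that misses $z$, so all its faces are balanced and hence even. No disc has length zero, so Lemma~\ref{lem:orient} shows that $R$ is directed. Since $R$ contains neither $e$ nor $e'$, it has fewer edges than $D$, and by induction $M\onto M-R$. Keep the original orientation on the remaining edges. Then $R$ is a balanced face of $M-R$ bounded by $e$ and $e'$, and we glue these edges as in Case~1.
\end{proof}

\subsection{Face degrees and homomorphisms}\label{sec:degrees}

Order the positive integers by
\[2\prec4\prec6\prec\cdots\prec1\prec3\prec5\prec\cdots.\]
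Given two distinct finite multisets of positive integers, take the $\prec$-largest number whose multiplicities in them differ, and call smaller the multiset with fewer copies of it. This is a strict total order, also written $\prec$. A multiset becomes smaller when one of its elements is deleted, or is replaced by any number of $\prec$-smaller elements. For a map $M$ with at least one edge, let $\pp(M)$ be the multiset of its face degrees.

\begin{lemma}\label{lem:profile}
Let $M$ and $M'$ be connected maps of the same signed genus, each with at least one edge, and let $M\onto N$ for a submap $N$ of $M'$. Then $\qq(M)\le\qq(M')$. If equality holds and $M'$ has no reducible disc, then either $\pp(M')\prec\pp(M)$, or $M\cong N=M'$.
\end{lemma}

\begin{proof}
We first pass from $M$ to $N$. An edge gluing preserves $\qq$ and deletes a $2$ from $\pp$. A vertex gluing replaces a degree $d$ by positive degrees $a$ and $b$ with $a+b=d$. If $a$ and $b$ are both odd, then $\qq$ increases. Otherwise $\qq$ is unchanged and $a,b\prec d$. Hence $\qq(M)\le\qq(N)$, and in the case of equality $\pp(N)\prec\pp(M)$ unless there are no gluings.

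We now pass from $N$ to $M'$. By Observation~\ref{obs:cellular}, the faces of $N$ are discs of $M'$, and each face of $M'$ lies in one of them. By~\eqref{eq:parity}, each odd face of $N$ contains an odd face of $M'$, so $\qq(N)\le\qq(M')$. Suppose that equality holds and that $M'$ has no reducible disc. Then each odd face of $N$ contains exactly one odd face of $M'$, and each even face of $N$ contains none.

Let $D$ be a face of $N$ that is not a face of $M'$, and let $z$ be a face of $M'$ in $D$. If $\deg z$ and $\ell(D)$ have the same parity, then all other faces in $D$ are even, and so $\deg z<\ell(D)$ because $D$ is not reducible. If not, then $\deg z$ is even and $\ell(D)$ is odd. In both cases $\deg z\prec\ell(D)$. Hence $\pp(M')\prec\pp(N)$ unless $N=M'$.
\end{proof}

\subsection{Characterization of map cores}\label{sec:char}

\begin{theorem}[Garijo, Goodall and Vena {\cite[Theorem~41]{GGV}}]\label{thm:main}
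A connected map $M$ is a core if and only if every prefacial cross-circuit $\lambda$ of $M$ has at least one of the following properties:
\begin{enumerate}[label=(\roman*)]
\item $\lambda$ is a facial walk;
\item $\lambda$ contains two or more odd faces;
\item no face $z$ contained in $\lambda$ satisfies both $\deg z\ge\ell(\lambda)$ and $\deg z\equiv\ell(\lambda)\pmod2$.
\end{enumerate}
Equivalently, $M$ is a core if and only if it has no reducible disc.
\end{theorem}

\begin{proof}
By Observation~\ref{obs:dictionary} and~\eqref{eq:parity}, the prefacial cross-circuits with none of the three properties are exactly the boundary walks of reducible discs. So the two statements are equivalent. An isolated vertex is a core and has no discs, so assume that $M$ has an edge.

Let $D$ be a reducible disc, with $z$ as in the definition. By Lemma~\ref{lem:orient}, either $D$ is directed, or $z$ lies in a directed disc $D'$ with $\ell(D')<\ell(D)\le\deg z$, so that $D'\ne z$. In either case $M$ has a directed disc that is not a face, and by Lemma~\ref{lem:fold} it is not a core.

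Conversely, suppose that $M$ has no reducible disc, and let $M\onto N$ for a submap $N$ of $M$. Apply Lemma~\ref{lem:profile} with $M'=M$. Since $\pp(M)\prec\pp(M)$ is impossible, $N=M$. Thus $M$ is a core.
\end{proof}

\subsection{The poset of map cores}\label{sec:poset}

Lemma~\ref{lem:profile} also restricts the chains in the homomorphism order. We use the fact that the multiset order obtained from a well-order is again a well-order~\cite{DM}.

\begin{lemma}\label{lem:chain}
If $K_1\to K_2\to\cdots$ are connected cores and $\qq(K_i)$ is bounded, then $K_i\cong K_{i+1}$ for all large $i$.
\end{lemma}

\begin{proof}
We may assume that the maps have edges. By Lemma~\ref{lem:profile}, $\qq(K_i)$ is eventually constant. From then on, Theorem~\ref{thm:main} and Lemma~\ref{lem:profile} give $\pp(K_{i+1})\prec\pp(K_i)$ whenever $K_i\not\cong K_{i+1}$, and this can happen only finitely often.
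\end{proof}

This already excludes dense intervals among connected cores. The poset in~\cite{GGV} also includes disconnected maps, in which each component lies in its own surface. For these there is one more kind of vertex gluing: two vertices in different components are identified, and a face at one merges with a face at the other, their degrees adding. The Euler genus $\eg$ is the sum of $2-\chi$ over the components, and it agrees on maps of the same signed genus.

\begin{theorem}\label{thm:acc}
Let $M_1\to M_2\to\cdots$ be cores, not necessarily connected, each with a homomorphism to a fixed map $B$. Then $M_i\cong M_{i+1}$ for all large $i$. In particular, there is no dense chain between two comparable cores \textup{\cite[Theorem~45]{GGV}}.
\end{theorem}

\begin{proof}
For a connected map $K$ put $\ww(K)=\eg(K)+\max\{\qq(K)-2,0\}$, and extend $\ww$ additively over components. Call $K$ \emph{heavy} if $\ww(K)>0$ and \emph{light} otherwise. Note that $\qq(K)$ is even, and that the components of a core are cores. We need three facts.

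\smallskip
(a) \emph{Let $M\to M'$, and let $K'$ be a component of $M'$. Then $\eg(K')=\sum\eg(K)$ and $\ww(K')\ge\sum\ww(K)$, summing over the components $K$ of $M$ sent into $K'$.}

We obtain $M'$ from $M$ by gluings, followed by additions of isolated vertices and of edges. Joining two components, by a gluing or an edge, adds their Euler genera. It loses at most two odd faces, and loses any only if both components have at least two. An edge added within a component either splits a face or raises $\eg$. The latter cannot occur, since no step lowers $\eg$ and $\eg(M)=\eg(M')$. So every step within a component preserves $\eg$ and does not lower $\qq$, and (a) follows.

\smallskip
(b) \emph{If, in \textup{(a)}, $K$ is sent into $K'$ and $\eg(K)=\eg(K')$, then $K\to K'$.}

Follow the image of $K$ through the gluings. The component containing it always has Euler genus $\eg(K)$, so inductively, by Observation~\ref{obs:cellular}, the image is cellular in that component. A gluing that identifies two of its vertices or edges is then a gluing of the image, and any other gluing leaves the image unchanged.

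\smallskip
(c) \emph{A core has at most one light component.}

A light connected core is plane and has zero or two odd faces. In the first case it is bipartite, and the complement of any closed edge is a disc of length two, which by Theorem~\ref{thm:main} must be a face. In the second case a shortest odd cycle has one odd face on each side, of degree at least its own length, so both sides must be faces. Hence a light connected core is a vertex, an edge or a cycle. Now suppose that a core has light components $K$ and $L$. Glue them at a vertex, merging two odd faces if both have odd faces. The result is light, and further gluings take it onto a submap that is a core, also light by (a). This vertex, edge or cycle lies in $K$ or in $L$, so the original map was not a core.

\smallskip
By (a), $\ww(M_i)$ is non-decreasing and at most $\ww(B)$, so it is eventually constant. From then on, heavy components of $M_i$ are sent into heavy components of $M_{i+1}$, and each of the latter receives at least one. So the number of heavy components is eventually constant too, and they then correspond bijectively, with equal Euler genera. By (b) they form finitely many chains of connected cores, in which $\qq\le\ww(B)+2$. By Lemma~\ref{lem:chain}, the union $H_i$ of the heavy components of $M_i$ satisfies $H_i\cong H_{i+1}$ for all large $i$.

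If $M_i$ has a light component $L_i$ for such an $i$, then $L_i$ is not sent into $H_{i+1}$, as otherwise $M_i$ would have a homomorphism to its proper submap $H_i$. By (b) and (c), $L_i\to L_{i+1}$, where $L_{i+1}$ is the unique light component of $M_{i+1}$. One more application of Lemma~\ref{lem:chain} proves the first assertion. The second follows because a dense chain between two cores would contain an infinite strictly ascending sequence.
\end{proof}

Thus the cores below a fixed map contain no infinite ascending chain. Our argument does not decide whether they can contain an infinite antichain, which is the question posed at the end of~\cite{GGV}.

\end{document}
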